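# Vortices in rotating attractive condensates: never in the isotropic harmonic trap, arbitrarily many in anisotropic ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Luo and Yang proved that ground states of a two-dimensional attractive Bose–Einstein condensate in the rotating trap $|x|^2$ are unique and vortex-free when the coupling $a$ is close to the collapse threshold $a^*$. We prove this for every $a\in(0,a^*)$ and every rotation speed up to and including the critical one, and extend it to a class of radial traps. We also show that isotropy is necessary. In every anisotropic harmonic trap, and for every $a\in(0,a^*)$, the number of vortices of the ground states tends to infinity as the rotation speed tends to zero.

## 1. Introduction

Write $x^\perp=(-x_2,x_1)$ and $r=|x|$. For a trap $V\ge0$ and $u\in\mathcal H=\{u\in H^1(\mathbb R^2,\mathbb C):\int V|u|^2<\infty\}$, set
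$$E_a(u)=\int\Big(|\nabla u|^2+V|u|^2-\frac a2|u|^4\Big),\qquad \ell(u)=\int x^\perp\cdot\operatorname{Im}(\bar u\nabla u).$$
The energy at rotation speed $\Omega\geq0$ is $F_{a,\Omega}=E_a-\Omega\ell$, that is,
$$F_{a,\Omega}(u)=\int\Big(|\nabla_Au|^2+W|u|^2-\frac a2|u|^4\Big),\qquad \nabla_A=\nabla-iA,\quad A=\frac\Omega2x^\perp,\quad W=V-\frac{\Omega^2}4r^2 .$$
We consider it on all $u\in L^2$ with $\nabla_Au\in L^2$ and $W|u|^2\in L^1$. For a harmonic trap below the critical speed, this space is $\mathcal H$.

Minimizers are always taken under the constraint $\|u\|_2=1$, and $e(a)$ denotes the infimum of $E_a$. Let $a^*=\|w\|_2^2$, where $w\in H^1(\mathbb R^2)$ is the positive radial solution of $-\Delta w+w=w^3$.

### Previous results

For $V=|x|^2$ and $a>0$, minimizers exist exactly when $a<a^*$ and $\Omega\le2$ [GLY, GLP2, DNR]. The results on their symmetry and vortices that I know of are perturbative.

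* Guo, Luo and Yang [GLY, Theorem 1.3] proved that, for fixed $\Omega<2$ and **$a$ sufficiently close to $a^*$**, minimizers are real, unique and vortex-free up to a constant phase.
* Guo, Luo and Peng [GLP2] proved the same for fixed $a$ and **sufficiently small $\Omega$**, in a class of radial traps.
* Bonheure, Nys and Van Schaftingen [BNV] proved symmetry and uniqueness for the fixed-frequency problem with $W=0$ in a **weak magnetic field**.
* For anisotropic harmonic traps and $a$ close to $a^*$, minimizers are unique up to a phase [GLP1]. Guo [G] proved that they have no vortices **in the region** $|x|\le C(a^*-a)^{-1/12}$.

Without rotation, uniqueness is known for small $a$ [GWZZ] and for $a$ near $a^*$ [GLW]. Differentiability arguments reach only almost every value of the parameter [GWZZ, HS]. Hajaiej and Song [HS] give a criterion covering all masses, under extra hypotheses that they verify in dimension one.

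### New results

**Theorem 1 (the isotropic trap, all parameters).** *Let $V=|x|^2$ and $0<a<a^*$. There is a positive, radial, strictly decreasing function $\varphi_a$, independent of $\Omega$, with the following properties.*

1. *For $0\le\Omega<2$, the minimizers of $F_{a,\Omega}$ are exactly $e^{i\theta}\varphi_a$, $\theta\in\mathbb R$.*
2. *For $\Omega=2$, they are exactly $e^{i\theta}e^{iy^\perp\cdot x}\varphi_a(x-y)$, $\theta\in\mathbb R$, $y\in\mathbb R^2$.*

*In particular, no minimizer has a zero.*

This is a special case of the next theorem. Let $(T_yu)(x)=e^{iA(y)\cdot x}u(x-y)$ denote the magnetic translations, which preserve $\int|\nabla_Au|^2$.

**Theorem 2 (radial traps).** *Let $\Omega>0$ and $0<a<a^*$. Assume that $W=W(r)\ge0$ is continuous and nondecreasing.*

1. *We have $\min F_{a,\Omega}=e(a)$. Every minimizer of $E_a$ is a constant phase times a positive, radial, strictly decreasing function. If $W$ is not constant, $F_{a,\Omega}$ and $E_a$ have the same minimizers. If $W$ is constant, the minimizers of $F_{a,\Omega}$ are the magnetic translates of those of $E_a$.*
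2. *Suppose also that $V\in C^1(0,\infty)$ and that $2V+rV'$ is nondecreasing and polynomially bounded. Then the positive minimizer $\varphi_a$ of $E_a$ is unique, and it is real-analytic in $a\in(0,a^*)$.*

All the hypotheses hold for $V=|x|^2+k|x|^p$ with $k\ge0$, $p>0$ and $0<\Omega\le2$. Taking $k=0$ gives Theorem 1, including the case $\Omega=0$, since $F_{a,0}=E_a$.

Applying Theorem 1 with $\Omega=2$ to $u$ and to $\bar u$ solves the problem with prescribed angular momentum.

**Corollary.** *Let $V=|x|^2$ and $0<a<a^*$. Every normalized $u\in\mathcal H$ satisfies*
$$E_a(u)\ge e(a)+2|\ell(u)|.$$
*Equality holds exactly for $u=e^{i\theta}e^{\pm iy^\perp\cdot x}\varphi_a(x-y)$, which has $\ell(u)=\pm|y|^2$.*

Thus the centre of mass carries all the angular momentum, as Wilkin, Gunn and Smith [WGS] found for weak attraction.

We say that a continuous function $u$ *has at least $N$ vortices* if there are $N$ disjoint closed topological discs such that, on the boundary of each, $u$ does not vanish and has positive winding number. Each of these discs contains a zero of $u$.

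**Theorem 3 (anisotropic traps).** *Let $V=x_1^2+\Lambda^2x_2^2$ with $0<\Lambda\ne1$, and let $0<a<a^*$. For every $N$ there is $\Omega_0=\Omega_0(\Lambda,a,N)>0$ such that, for $0<\Omega<\Omega_0$, every minimizer of $F_{a,\Omega}$ has at least $N$ vortices.*

Together, Theorems 1 and 3 give a dichotomy at each $a\in(0,a^*)$: **the ground states in a harmonic trap are vortex-free at all subcritical speeds if and only if the trap is isotropic.** The vortices in Theorem 3 lie far out, where the density is very small. This contrasts with the absence of such vortices in slowly rotating radial traps [AJR, GLP2]. Theorem 3 makes no assertion for $\Omega\geq\Omega_0$.

### Methods and standard tools

Section 2 starts from the level-set inequality behind Erdős's magnetic Faber–Krahn theorem [E], which we reprove in the form needed. A related symmetry question for the magnetic Pekar functional is the subject of [P], which also cites [E]. I have not compared methods with [P], and I claim no priority for the rearrangement lemmas themselves.

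Section 3 uses nondegeneracy and continuation, in the spirit of [FL]. The function $2V+rV'$ plays the same role as in [HS], and a positive kernel replaces the sign hypothesis made there.

Section 4 identifies the far field of a minimizer with an entire function. The use of Hadamard's theorem to produce zeros is familiar from lowest Landau level theory [ABN].

We use the diamagnetic, Kato and Pólya–Szegő inequalities, elliptic regularity, and the following facts.

* **Gagliardo–Nirenberg** [W]: $\frac12\int|u|^4\le \frac1{a^*}\|\nabla|u|\|_2^2\,\|u\|_2^2$.
* **Existence** [GS]: if $0\le V\in L^\infty_{\rm loc}$ and $V\to\infty$, then $\mathcal H$ embeds compactly in $L^2\cap L^4$, and $e(a)$ is attained for $0\le a<a^*$.
* **Brothers–Ziemer** [BZ; see also BF]: let $0\le\rho\in H^1(\mathbb R^2)$ have symmetric decreasing rearrangement $\rho^*$. If $\|\nabla\rho\|_2=\|\nabla\rho^*\|_2$ and $\nabla\rho^*\neq0$ a.e., then $\rho$ is a translate of $\rho^*$.

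If $u$ minimizes $E_a$, then so does $|u|$, and $|u|>0$ by Harnack's inequality. The equality $\|\nabla u\|_2=\|\nabla|u|\|_2$ then shows that $u$ has constant phase.

Auxiliary notation is local to each section.

## 2. Symmetry: proof of Theorem 2(1)

Put $\alpha(r)=\Omega r/2$, $\gamma(r)=e^{-\Omega r^2/4}$ and $t_\pm=\max(\pm t,0)$. Fix a normalized $u$ in the domain of $F_{a,\Omega}$, and let $\rho=|u|$ and $q=\rho^*$. Both belong to $H^1$, so $q(r)$ is locally absolutely continuous on $(0,\infty)$. Integrals without a specified variable are over $\mathbb R^2$.

**Lemma 2.1** (after Erdős). *We have*
$$\int|\nabla_Au|^2\ \ge\ \Omega+\int(q'+\alpha q)_-^2. \tag{1}$$
*Suppose that equality holds, that $q\in C^1$, and that $q'+\alpha q<0$ for all $r>0$. Then $\|\nabla\rho\|_2=\|\nabla q\|_2$.*

*Proof.* Let $j=\operatorname{Im}(\bar u\nabla_Au)$, so that $|\nabla_Au|^2=|\nabla\rho|^2+|j|^2/\rho^2$ on $\{\rho>0\}$. For a bounded Borel function $b$ on $(0,\infty)$, put $\Psi_b(t)=\int_0^t2s\,b(s)\,ds$. We claim that, if $b$ has compact support in $(0,\infty)$, then
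$$\Omega\int\Psi_b(\rho)=\int 2b(\rho)\,(\nabla\rho)^\perp\cdot\frac j\rho. \tag{2}$$

First let $b$ and $u$ be smooth and compactly supported. Locally on $\{\rho>0\}$ we have $j/\rho^2=\nabla\arg u-A$, so $\operatorname{curl}(j/\rho^2)=-\Omega$ there. The function $\Psi_b(\rho)$ has compact support in that set, and (2) follows by integration by parts.

The right integrand in (2) is a quadratic form in $\nabla_Au$ whose coefficients are bounded continuous functions of $u$. Also $|\Psi_b(t)|\le Ct^2$. Hence (2) extends to our $u$ by the density of $C_c^\infty$ in the magnetic Sobolev space [LL, Theorem 7.22]. Finally, both sides are integrals of $b$ against locally finite measures on $(0,\infty)$. These measures agree on smooth test functions, so (2) holds for Borel $b$.

For $0\le b\le1$, (2) gives
$$\Omega\int\Psi_b(\rho)\le\int_{\{\rho>0\}}\Big( b(\rho)^2|\nabla\rho|^2+\frac{|j|^2}{\rho^2}\Big).$$
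By monotone convergence, this holds without the support condition.

Define a measure on $(0,\infty)$ by $\sigma_\rho(S)=\int_{\{\rho\in S\}}|\nabla\rho|^2$, and define $\sigma_q$ likewise. The Pólya–Szegő inequality for the truncations $\min\{(\rho-s)_+,t-s\}$ gives $\sigma_\rho\ge\sigma_q$. By equimeasurability and Tonelli's theorem,
$$\Omega\int\Psi_b(\rho)=\Omega\int_0^\infty2\pi r\int_r^\infty2q\,b(q)\,|q'|\,ds\,dr=\int2\alpha q|q'|\,b(q). \tag{3}$$
Therefore
$$\int|\nabla_Au|^2\ge\int_0^\infty(1-b^2)\,d(\sigma_\rho-\sigma_q)+\int\Big[(1-b(q)^2)\,q'^2+2\alpha q|q'|\,b(q)\Big]. \tag{4}$$

The monotone function $q$ is injective on the set where $q'$ exists and is nonzero. On that set define
$$b(q(r))=\min\{1,\ \alpha(r) q(r)/|q'(r)|\},$$
and put $b=0$ at all other values. The last integrand in (4) then equals $(|q'|-\alpha q)_+^2+2\alpha q|q'|$ a.e. By (3) with $b=1$, we have $\int2\alpha q|q'|=\Omega$. This proves (1).

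Under the additional hypotheses, $b<1$ everywhere. Equality then forces $\sigma_\rho=\sigma_q$, and so $\|\nabla\rho\|_2=\|\nabla q\|_2$. ∎

The right side of (1) can be smaller than the magnetic energy of $q$. We therefore replace $q$ by a more concentrated function.

**Lemma 2.2.** *There are a radial $v\ge0$ in $H^1$ with $\|v\|_2=1$ and a radius $r_0>0$ such that:*

* *$v/\gamma$ is nonincreasing;*
* *$v\ge q$ for $r<r_0$, and $v\le q$ for $r>r_0$;*
* $\int(|\nabla v|^2+\alpha^2v^2)\le\Omega+\int(q'+\alpha q)_-^2$.

*Proof.* Let $f=q/\gamma$, so that $f'=(q'+\alpha q)/\gamma$. Let $k(r)=\int_0^r(f')_+\,ds$, which is finite because $(f')_+\le\alpha q/\gamma$. For $c\ge0$ put
$$v_c=\gamma\,(f-k+c)_+ .$$
Since $v_c\le q+c\gamma$, the norm $\|v_c\|_2$ is finite and continuous in $c$. It is at most $1$ at $c=0$ and tends to infinity with $c$. Choose $c$ so that $v=v_c$ has norm $1$.

We have $(f-k)'=-(f')_-$. Thus $v/\gamma$ is nonincreasing, and $|v'+\alpha v|\le(q'+\alpha q)_-$. It follows that $v$ has Gaussian decay and belongs to $H^1$. As in (3), $\int2\alpha v|v'|=\Omega$, so
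$$\int(v'^2+\alpha^2v^2)=\Omega+\int(v'+\alpha v)^2\le\Omega+\int(q'+\alpha q)_-^2 .$$

Finally, $v\ge q$ where $k\le c$, and $v\le q$ where $k\ge c$. Since $k$ is nondecreasing, this gives $r_0$ whenever $k-c$ changes sign. Otherwise the equality of the norms forces $v=q$, and any $r_0$ works. ∎

**The minimum value.** Since $\int(v^2-q^2)=0$, the single crossing at $r_0$ gives
$$\int W(v^2-q^2)=\int(W-W(r_0))(v^2-q^2)\le0$$
and
$$\int q^2(v^2-q^2)=\int(q^2-q(r_0)^2)(v^2-q^2)\ge0 .$$
Also $\int Wq^2\le\int W\rho^2$, and $v^4-q^4=(v^2-q^2)^2+2q^2(v^2-q^2)$. Together with the two lemmas, this shows that $v\in\mathcal H$ and
$$F_{a,\Omega}(u)\ \ge\ E_a(v)+\frac a2\int(v^2-q^2)^2\ \ge\ e(a). \tag{5}$$
On real functions $F_{a,\Omega}=E_a$. Hence $\min F_{a,\Omega}=e(a)$, and every minimizer of $E_a$ minimizes $F_{a,\Omega}$.

**The modulus of a minimizer.** Now let $u$ minimize $F_{a,\Omega}$. Every inequality leading to (5) is then an equality. In particular $q=v$, and $q$ minimizes $E_a$. So $q$ is positive, belongs to $C^1(\mathbb R^2)$, and solves $-\Delta q+Vq=\mu q+aq^3$ for some $\mu$.

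The function $J=r\gamma^2(q/\gamma)'$ satisfies
$$J\le0,\qquad J(0)=0,\qquad J'=r\gamma q\,U,\qquad\text{where } U=\Omega+W-\mu-aq^2 .$$
Since $a>0$, the function $U$ is nondecreasing and not constant.

Suppose that $J(r_1)=0$ for some $r_1>0$. Then $U(r_1)\ge0$, and $J\le0$ forces $U=0$ on $[r_1,\infty)$. Hence $U\le0$ on $[0,r_1]$, and $J(r_1)=0$ forces $U\equiv0$. This is a contradiction.

Thus $q'+\alpha q<0$ for all $r>0$. Lemma 2.1 and the Brothers–Ziemer theorem now give $\rho=q(\cdot-y)$ for some $y\in\mathbb R^2$.

**The phase and the centre.** By its Euler–Lagrange equation, $u\in C^1$. It has no zeros, so $T_y^{-1}u=qe^{i\vartheta}$ with $\vartheta\in C^1(\mathbb R^2,\mathbb R)$. The function $A\cdot\nabla\vartheta$ has mean zero on every circle about the origin. Hence
$$\int|\nabla_Au|^2=\int\big(q'^2+\alpha^2q^2+q^2|\nabla\vartheta|^2\big).$$
Equality in the two lemmas says that the left side equals $\int(q'^2+\alpha^2q^2)$. So $\vartheta$ is a constant $\theta$, and $u=e^{i\theta}T_yq$.

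If $W$ is constant, $F_{a,\Omega}$ is invariant under $T_y$, so every $y$ occurs. If $W$ is not constant, we use
$$0=\int W(\rho^2-q^2)=\int_0^\infty\Big(\int_{B_R}(q^2-\rho^2)\Big)\,dW(R).$$
Since $q$ is strictly decreasing, the inner integral is positive for all $R>0$ unless $y=0$. Hence $y=0$.

In either case, a minimizer of $E_a$ has constant phase, and so it corresponds to $y=0$. This proves Theorem 2(1). ∎

## 3. Uniqueness: proof of Theorem 2(2)

Here $V$ is nondecreasing and tends to infinity. Put $Y=2V+rV'$, and let $X$ be the space of real radial functions in $\mathcal H$.

Call $(a,\varphi,\mu)\in[0,a^*)\times X\times\mathbb R$ a *stable state* if $\varphi>0$,
$$-\Delta\varphi+V\varphi-a\varphi^3=\mu\varphi,\qquad\|\varphi\|_2=1, \tag{6}$$
and the quadratic form $Q$ of the operator
$$L=-\Delta+V-\mu-3a\varphi^2$$
is nonnegative on $X_\varphi=\{\eta\in X:\int\varphi\eta=0\}$. By Section 2 and the second variation, every positive minimizer of $E_a$ gives a stable state. We show that there is only one stable state for each $a$.

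For a stable state, $\varphi$ decays exponentially by the maximum principle. By the radial equation and the polynomial bound on $V$, so do $\varphi'$ and $\varphi''$.

If $a>0$, then $\varphi$ is strictly decreasing. To see this, consider $P=\varphi'^2+\frac a2\varphi^4-(V-\mu)\varphi^2$. It satisfies $P'=-2\varphi'^2/r-V'\varphi^2\le0$ and tends to $0$, so $P\ge0$. At every zero of $\varphi'$, including $r=0$, we therefore have $V-\mu-a\varphi^2<0$. Thus $r\varphi'$ is strictly decreasing near each of its zeros. It is negative for small $r>0$ and can never return to zero.

**Lemma 3.1.** *For every stable state, $Q>0$ on $X_\varphi\setminus\{0\}$.*

*Proof.* The operator $-\Delta+V-a\varphi^2$ has compact resolvent and ground state $\varphi$. For a radial function $k$, put $D(k)=\int\varphi^2k^2$. The ground state representation and the spectral gap give $\delta>0$ such that, for all $\eta=\varphi h\in X_\varphi$,
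$$Q(\eta)=D(h')-2a\int\varphi^4h^2,\qquad D(h')\ge\delta\|\eta\|_2^2. \tag{7}$$
This settles the case $a=0$.

Let $a>0$, and suppose that $Q(\eta)=0$ for some nonzero $\eta=\varphi h\in X_\varphi$. Then $\eta$ minimizes $Q$ on $X_\varphi$, so $L\eta=c\varphi$ for a constant $c$. In particular $h\in C^1(0,\infty)$.

*Step 1: $h$ is monotone.* Put
$$m(s)=\int_{B_s}\varphi^2,\qquad n(s)=\int_{B_s}\varphi^4,\qquad\chi_s=\mathbf 1_{B_s}-m(s),\qquad K(s,t)=\int\varphi^4\chi_s\chi_t .$$
Since $\varphi$ is decreasing, $n(s)\ge n(\infty)m(s)$. So for $0<s\le t$,
$$K(s,t)=n(s)\big(1-m(t)\big)-m(s)\big(n(t)-n(\infty)m(t)\big)\ \ge\ m(s)\big(n(\infty)-n(t)\big)>0 .$$

For a bounded $k$ with compact support in $(0,\infty)$, let $h_k=-\int_0^\infty k(s)\chi_s\,ds$. Then $h_k'=k$ and $\varphi h_k\in X_\varphi$, and
$$Q(\varphi h_k)=D(k)-2a\iint K(s,t)k(s)k(t)\,ds\,dt .$$

Take $k_j=h'\mathbf 1_{[1/j,j]}$. Then $D(h'-k_j)\to0$. By (7), $\varphi h_{k_j}\to\eta$ in $L^2$ and $Q(\varphi h_{k_j})\to Q(\eta)=0$. On the other hand, stability gives
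$$0\le Q(\varphi h_{|k_j|})=Q(\varphi h_{k_j})-8a\iint K(s,t)\,(k_j)_+(s)\,(k_j)_-(t)\,ds\,dt .$$
Letting $j\to\infty$, we get $\iint K(s,t)\,(h')_+(s)\,(h')_-(t)\,ds\,dt=0$. Since $K>0$, the function $h'$ does not change sign.

*Step 2: scaling.* The function $\zeta=\varphi+r\varphi'$ lies in $X_\varphi$. Differentiating (6) gives $L\zeta=(2\mu-Y)\varphi$ for $r>0$. This also holds weakly on $\mathbb R^2$, because a point has zero capacity. Therefore
$$0=c\int\varphi\zeta=\langle L\eta,\zeta\rangle=\int(2\mu-Y)\varphi\eta=-\int Yh\varphi^2 .$$
Since $\int h\varphi^2=0$, it follows that
$$\iint\big(Y(x)-Y(y)\big)\big(h(x)-h(y)\big)\varphi(x)^2\varphi(y)^2\,dx\,dy=0 .$$
But $Y$ and $h$ are monotone and nonconstant. So the integrand has one sign, and it is nonzero when $|x|$ is small and $|y|$ is large. This is a contradiction. ∎

**Local continuation.** By Lemma 3.1 and the compact embedding, $Q$ is coercive on $X_\varphi$. The linearization of (6) in $(\varphi,\mu)$ is
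$$X\times\mathbb R\to X^*\times\mathbb R,\qquad(\eta,\nu)\mapsto\Big(L\eta-\nu\varphi,\ \int\varphi\eta\Big).$$
It is a compact perturbation of an isomorphism, and it is injective by Lemma 3.1. Hence it is invertible. By the implicit function theorem, the solutions of (6) near a stable state form a single analytic curve parametrized by $a$.

The nearby solutions with $a\ge0$ are again stable states. Indeed, coercivity persists by continuity. The first two eigenvalues of $-\Delta+V-a\varphi^2$ also vary continuously, so $\mu$ remains the first one and $\varphi$ remains positive.

By local uniqueness, two continuous curves of stable states that meet coincide on their common interval of definition.

**Continuation to $a=0$.** Start from a stable state at $a_0>0$. Continue it to a maximal interval $(a_1,a_0]$ with $a_1\ge0$. Along the curve, the energy $\mathcal E(a)=E_a(\varphi)$ satisfies
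$$\mathcal E'(a)=-\frac12\int\varphi^4\ge-\frac{\mathcal E(a)}{a^*-a},$$
by the Gagliardo–Nirenberg inequality. Thus $\mathcal E(a)/(a^*-a)$ is nondecreasing. Consequently $\mathcal E$, $\|\varphi\|_X$ and $\mu=\mathcal E-\frac a2\int\varphi^4$ stay bounded on $(a_1,a_0]$.

Along a sequence $a\downarrow a_1$, the multipliers converge and the functions converge in $L^2\cap L^4$. By (6), the functions also converge in $X$. The limit is a stable state. The local curve through it meets our curve, and therefore extends it. By maximality $a_1=0$, and the curve extends continuously to $a=0$.

At $a=0$ there is only one stable state, namely the ground state of $-\Delta+V$. So any two stable states at $a_0$ lie on curves that meet, and they coincide. The unique stable state is the positive minimizer, and it depends analytically on $a$. This completes the proofs of Theorems 2 and 1. ∎

## 4. Vortices in anisotropic traps: proof of Theorem 3

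A rotation by $\pi/2$ and a dilation replace $(\Lambda,\Omega,a)$ by $(1/\Lambda,\Omega/\Lambda,a)$. We may therefore assume that $\Lambda>1$.

Take any sequence $\Omega\downarrow0$ and corresponding minimizers $u=u_\Omega$, which exist by [GLY, Theorem 1.1]. It suffices to show that, along a subsequence, $u$ eventually has at least $N$ vortices. Below, the positive constants $c$ and $C$ are independent of small $\Omega$. The dot product on $\mathbb C^2$ is bilinear.

### Step 1. Compactness and decay

Testing with a real function gives $F_{a,\Omega}(u)\le e(a)$. For $\Omega\le1$ we have $W\ge\frac34V$, and
$$F_{a,\Omega}(u)\ge\Big(1-\frac a{a^*}\Big)\int|\nabla_Au|^2+\int W|u|^2 .$$
So $u$ is bounded in $\mathcal H$, and $\Omega\ell(u)\to0$. After passing to a subsequence and adjusting phases, $u$ converges a.e. and in $L^2\cap L^4$ to a positive minimizer $u_0$ of $E_a$.

The Euler–Lagrange equation is
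$$Hu=\mu u+a|u|^2u,\qquad H=-\Delta+V+i\Omega\,x^\perp\cdot\nabla .$$
Since $e(a)\le e(0)=1+\Lambda$, the multiplier satisfies
$$\mu\to\mu_0=e(a)-\frac a2\int u_0^4<1+\Lambda. \tag{8}$$

Kato's inequality gives $-\Delta|u|+W|u|\le(\mu+a|u|^2)|u|$. Hence
$$|u|\le(1-\Delta)^{-1}\big(C|u|+a|u|^3\big),$$
and the right side is bounded in $H^2$. So $u$ is uniformly bounded and vanishes at infinity.

Put $\omega(x)=x_1^2+\Lambda x_2^2$ and $\Gamma=e^{-2\omega/5}$. Then $-\Delta\Gamma\ge-\frac{16}{25}V\Gamma$, and $\frac{16}{25}<\frac34$. The maximum principle outside a fixed ball gives
$$|u|\le Ce^{-2\omega/5}. \tag{9}$$

### Step 2. Division by a complex Gaussian

By the implicit function theorem, the system
$$p_1^2-\kappa^2-\Omega\kappa=1,\qquad p_2^2-\kappa^2+\Omega\kappa=\Lambda^2,\qquad2\kappa(p_1+p_2)+\Omega(p_2-p_1)=0$$
has a real solution with
$$p_1=1+O(\Omega^2),\qquad p_2=\Lambda+O(\Omega^2),\qquad\kappa=-\frac{\Lambda-1}{2(\Lambda+1)}\Omega+O(\Omega^2).$$
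These equations say that
$$\psi=\exp\Big(-\tfrac12p_1x_1^2-\tfrac12p_2x_2^2-i\kappa x_1x_2\Big)$$
satisfies $H\psi=\lambda\psi$ with $\lambda=p_1+p_2$. Moreover,
$$\psi^{-1}(H-\lambda)\psi=-\Delta+Mx\cdot\nabla,\qquad M=\begin{pmatrix}2p_1&i(2\kappa-\Omega)\\ i(2\kappa+\Omega)&2p_2\end{pmatrix}.$$

Put
$$f=u/\psi,\qquad g=a|u|^2u/\psi,\qquad\sigma=\lambda-\mu .$$
By (8), (9) and the bound $|\psi|\ge e^{-3\omega/5}$,
$$\sigma\to2\beta:=1+\Lambda-\mu_0>0,\qquad|g|\le Ce^{-|x|^2/2},\qquad g\to g_0:=au_0^3e^{\omega/2}>0\ \text{ a.e.} \tag{10}$$

The eigenvalues of $M$ solve $(\nu-2p_1)(\nu-2p_2)=\Omega^2-4\kappa^2$. They are real, with $\nu_1=2+O(\Omega^2)$ and $\nu_2=2\Lambda+O(\Omega^2)$. We have
$$e^{-tM}=e^{-\nu_1t}\Pi+e^{-\nu_2t}(I-\Pi),\qquad\Pi=\frac{\nu_2I-M}{\nu_2-\nu_1}=\begin{pmatrix}1+O(\Omega^2)&i\varepsilon\\O(\Omega)&O(\Omega^2)\end{pmatrix}, \tag{11}$$
where
$$\varepsilon=\frac{\Omega-2\kappa}{\nu_2-\nu_1}=\frac{\Lambda}{\Lambda^2-1}\Omega+O(\Omega^2)>0 .$$
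Write $\hat t=\min(t,1)$. Since $\operatorname{Im}e^{-tM}=(e^{-\nu_1t}-e^{-\nu_2t})\operatorname{Im}\Pi$,
$$\|\operatorname{Im}e^{-tM}\|\le C\,\Omega\,\hat t\,e^{-\nu_1t}\qquad(t>0). \tag{12}$$

### Step 3. A Mehler representation

Let $\Sigma_t=2\int_0^te^{-sM}e^{-sM^{\mathsf T}}ds$. Uniformly in $t>0$, the matrix $\Sigma_t/\hat t$ is within $O(\Omega)$ of
$$\frac1{\hat t}\operatorname{diag}\Big(\frac{1-e^{-4t}}2,\ \frac{1-e^{-4\Lambda t}}{2\Lambda}\Big),$$
whose diagonal entries lie between two positive constants. Hence the Gaussian
$$k_t(y)=\frac{\exp(-\frac12\,y\cdot\Sigma_t^{-1}y)}{2\pi\sqrt{\det\Sigma_t}}\qquad(y\in\mathbb C^2),$$
taken with the principal square root, satisfies
$$|k_t(y)|\le\frac C{\hat t}\exp\Big(\frac{-c|\operatorname{Re}y|^2+C|\operatorname{Im}y|^2}{\hat t}\Big). \tag{13}$$

For a bounded measurable $h$, define
$$P_th(x)=\int_{\mathbb R^2}k_t(y-e^{-tM}x)\,h(y)\,dy .$$
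We claim that
$$e^{-t(H-\lambda)}(\psi h)=\psi P_th. \tag{14}$$
If $h=e^{ip\cdot x}$ with $p\in\mathbb R^2$, then $P_th=\exp(ip\cdot e^{-tM}x-\frac12p\cdot\Sigma_tp)$. Direct differentiation gives $\partial_tP_th=(\Delta-Mx\cdot\nabla)P_th$. Since $\psi P_th$ is a $C^1$ curve of Schwartz functions, (14) holds in this case. Fourier superposition gives (14) for Schwartz $h$. Bounded a.e. approximation then gives it for all bounded $h$. Both passages are justified by (13) and $\psi\in L^2$.

We have $|\ell(h)|\le\frac12\int(|\nabla h|^2+V|h|^2)$ for $h\in\mathcal H$, so $H\ge(1-\Omega/2)(1+\Lambda)$. By (8), $H-\mu\ge c>0$ for small $\Omega$. Thus $u=(H-\mu)^{-1}(\psi g)$, and (14) gives
$$f(x)=\int_0^\infty e^{-\sigma t}P_tg(x)\,dt. \tag{15}$$
By (10), (12) and (13),
$$|P_tg(x)|\le C\exp\Big(-c\,|\operatorname{Re}e^{-tM}x|^2+C\Omega^2e^{-2\nu_1t}|x|^2\Big). \tag{16}$$
In particular both sides of (15) are continuous, so (15) holds at every $x\in\mathbb R^2$.

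### Step 4. The far field

Define $T$ by $\varepsilon e^{(\nu_2-\nu_1)T}=1$, so that $T\to\infty$. Let $(\xi,\eta)$ range over a fixed compact subset of the half-plane $\{\eta>0\}$; constants may now depend on this set. Put
$$x_\Omega(\xi,\eta)=(e^{\nu_1T}\xi,\ e^{\nu_2T}\eta)=e^{\nu_1T}(\xi,\eta/\varepsilon)=e^{\nu_2T}(\varepsilon\xi,\eta).$$
Then $\Omega|x_\Omega|\le Ce^{\nu_1T}$. By (11),
$$e^{-(T+\tau)M}x_\Omega=e^{-\nu_1\tau}\big[(\xi+i\eta,\,0)+O(\Omega)\big]+e^{-\nu_2\tau}\big[(0,\,\eta)+O(\Omega)\big], \tag{17}$$
where the error terms do not depend on $\tau$.

Substituting $t=T+\tau$ in (15) gives
$$e^{\sigma T}f(x_\Omega)=\int_{-T}^\infty e^{-\sigma\tau}P_{T+\tau}\,g(x_\Omega)\,d\tau .$$
By (16) and (17), the integrand is bounded in modulus by
$$C\exp\big(-\sigma\tau-ce^{-2\nu_2\tau}+Ce^{-2\nu_1\tau}\big).$$
Since $\sigma\to2\beta>0$, $\nu_1\to2$ and $\nu_2\to2\Lambda>2$, these bounds have a common integrable majorant on $\mathbb R$.

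For fixed $\tau$, we have $\Sigma_{T+\tau}\to\operatorname{diag}(\frac12,\frac1{2\Lambda})$. By (10) and (17), uniformly in $(\xi,\eta)$,
$$P_{T+\tau}\,g(x_\Omega)\to G\big(e^{-2\tau}(\xi+i\eta),\ e^{-2\Lambda\tau}\eta\big),$$
where
$$G(m)=\frac{\sqrt\Lambda}\pi\int_{\mathbb R^2}e^{-(y_1-m_1)^2-\Lambda(y_2-m_2)^2}g_0(y)\,dy\qquad(m\in\mathbb C^2).$$

Apply dominated convergence, and then substitute $s=e^{-2\tau}\eta^{1/\Lambda}$. We obtain, locally uniformly in $\{\eta>0\}$,
$$e^{\sigma T}f\big(x_\Omega(\xi,\eta)\big)\ \longrightarrow\ \tfrac12\,\eta^{-\beta/\Lambda}\,\Phi\big(\eta^{-1/\Lambda}(\xi+i\eta)\big), \tag{18}$$
where
$$\Phi(z)=\int_0^\infty s^{\beta-1}G(sz,s^\Lambda)\,ds .$$

### Step 5. The function $\Phi$ has infinitely many zeros

The function $G$ is entire and is positive on $\mathbb R^2$. It satisfies
$$|G(m)|\le C\exp\big(-c|\operatorname{Re}m|^2+C|\operatorname{Im}m|^2\big).$$
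Since $\Lambda>1$, it follows that $\Phi$ is entire and of finite order:
$$|\Phi(z)|\le C\int_0^\infty s^{\beta-1}e^{-cs^{2\Lambda}+Cs^2|z|^2}ds\le C\exp\big(C|z|^{2\Lambda/(\Lambda-1)}\big).$$
It is positive on $\mathbb R$. As $z\to+\infty$ along the real axis, dominated convergence gives
$$z^\beta\Phi(z)=\int_0^\infty s^{\beta-1}G\big(s,(s/z)^\Lambda\big)\,ds\ \longrightarrow\ \int_0^\infty s^{\beta-1}G(s,0)\,ds\in(0,\infty). \tag{19}$$

Suppose that $\Phi$ has only finitely many zeros. By Hadamard's factorization theorem, $\Phi=Re^{S}$ with polynomials $R$ and $S$. Then (19) gives
$$\operatorname{Re}S(z)=-(\beta+\deg R)\log z+O(1)\qquad(z\to+\infty).$$
This is impossible for a polynomial, because $\beta>0$.

So $\Phi$ has infinitely many zeros. None is real, and $\Phi(\bar z)=\overline{\Phi(z)}$. Hence infinitely many lie in the upper half-plane.

### Step 6. Conclusion

Choose $N$ disjoint closed discs in the upper half-plane, each centred at a zero of $\Phi$ and containing no other zero. The map
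$$(\xi,\eta)\mapsto\eta^{-1/\Lambda}\xi+i\eta^{1-1/\Lambda}$$
is an orientation-preserving diffeomorphism of the upper half-plane. Let $D_1,\dots,D_N$ be the preimages of the discs.

By the argument principle, the limit in (18) does not vanish on $\partial D_j$ and has positive winding number there. By uniform convergence, the same holds for $f\circ x_\Omega$ once $\Omega$ is small. The map $x_\Omega$ is linear with positive determinant, and $\psi$ has no zeros in $\mathbb R^2$. Hence $u=\psi f$ has positive winding number on the boundary of each of the $N$ disjoint discs $x_\Omega(D_j)$. This proves Theorem 3. ∎

The vortices found here lie at a distance of order $e^{\nu_2T}\asymp\Omega^{-\Lambda/(\Lambda-1)}$ from the origin, in the direction of stronger confinement.
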